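\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{reminder}[1]{\par\smallskip\noindent{\bf Reminder of #1 }\em}{\par\smallskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\key}{\operatorname{key}}

\begin{document}

\title{Simple Subquadratic Algorithms for Radius and Diameter\\ by Pairwise Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abboud, Vassilevska Williams and Wang gave two ways around the quadratic
barrier for the radius of a sparse graph: a $2$-approximation for directed
graphs in $\tilde O(m\sqrt n)$ time, and an exact algorithm for graphs of
treewidth $k$ in $2^{O(k\log k)}n^{1+o(1)}$ time. The first result and its later
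improvements rest on hitting sets, and the second on orthogonal range
searching. We prove both results without these tools.
\begin{itemize}
\item For directed Radius, pick a random candidate $v$, keep only the
candidates $u$ with $d(u,v)<d(v,u)$, and repeat. One of the picked nodes is
always a $2$-approximate center, and the expected number of rounds is
$O(\log n)$. The proof is two short paragraphs.
\item For treewidth $k$, compare two separator nodes and split at a median.
Each subproblem loses either half of its size or one separator node. Pascal's
rule then gives the original running time, and also the later
$2^{O(k)}n^{1+\eps}$ bound of Bringmann, Husfeldt and Magnusson.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ nodes, $m$ edges and nonnegative
edge weights. The \emph{eccentricity} of a node $v$ is
$\ecc(v)=\max_u d(v,u)$. The largest eccentricity is the \emph{diameter}, the
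smallest is the (source) \emph{radius} $R$, and a node of eccentricity $R$ is a
\emph{center}. An undirected edge counts as two opposite directed edges. We
assume that $n\ge2$ and that the underlying undirected graph is connected,
since the other cases are trivial.

Shortest paths from every node give all of these parameters, at quadratic cost
even in sparse graphs. Abboud, Vassilevska Williams and Wang~\cite{AVW} studied
when this cost can be avoided. Their two headline results are an approximation
algorithm for Source Radius and an exact algorithm for small treewidth. Both
have since been made faster by refining the original tools. Our question is a
different one.

\begin{center}
\emph{Are those tools needed at all?}
\end{center}

We show that in each case it is enough to compare two options and discard one
that is no better than the other.

\paragraph{Barriers.}
Let $A$ and $B$ be lists of $n$ subsets of a universe $U$ of size $c\log n$.
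The Orthogonal Vectors (OV) problem asks if some $a\in A$ is disjoint from some
$b\in B$. The Hitting Set (HS) problem asks if some $a\in A$ meets every
$b\in B$. The OV and HS Conjectures say that no single $\eps>0$ allows the
respective problem to be solved in $O(n^{2-\eps})$ time for every constant $c$.
The following known theorem explains why the two algorithms are considered
close to optimal.

\begin{theorem}[\cite{RV,AVW}]\label{thm:lower}
Let $\eps,\delta>0$.
\begin{enumerate}
\item A $(2-\delta)$-approximation for Source Radius in sparse unweighted
graphs in $O(n^{2-\eps})$ time refutes the HS Conjecture.
\item Telling radius (diameter) $2$ from $3$ in sparse undirected unweighted
graphs of treewidth $k$ in $2^{o(k)}n^{2-\eps}$ time refutes the HS (OV)
Conjecture.
\end{enumerate}
\end{theorem}

These reductions were already simple. We include them in Section~\ref{sec:lb}
so that both headline results are proved here in full, but our contribution is
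to the algorithms. We do not revisit the other reductions of~\cite{AVW} or its
approximations for min-distances.

\subsection{Approximation algorithms}

Theorems~1.3 and~2.1 of~\cite{AVW} give a Monte Carlo $2$-approximation for
Source Radius in $O(m\sqrt n\log^2n)$ time. We prove a stronger statement.

\begin{theorem}\label{thm:radius}
A randomized algorithm always finds a node $v$ with $R\le\ecc(v)\le2R$, along
with $\ecc(v)$. In expectation and with high probability, it takes
$O(m\log n)$ time on unweighted directed graphs and $O((m+n\log n)\log n)$ time
on weighted ones.
\end{theorem}

\paragraph{Related work.}
The algorithm of~\cite{AVW} samples a set that hits the $\sqrt n$ nearest
in-neighbors of every node, finds the node farthest from the sample, and then
searches from the nearest in-neighbors of that node. Backurs et al.~\cite{BRSVW}
obtained a $(2+\delta)$-approximation in $\tilde O(m/\delta)$ time by sampling in
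phases. Choudhary and Gold~\cite{CG} reached factor $2$ in $O(m\log^2n)$ expected
time, with $\log n$ levels of hitting sets and searches from $O(\log^2n)$ nodes.
The last two algorithms approximate all eccentricities, while ours is only for
the radius. In return it searches from only $O(\log n)$ nodes, and needs no
hitting set, union bound, nearest-neighbor set or guess of $R$.

Its ingredients have been used for other purposes. Dalirrooyfard et
al.~\cite{DVVWXY} split a graph around a random node $v$ by comparing $d(u,v)$
with $d(v,u)$, as the first step of their min-distance algorithms. Chechik and
Lifshitz~\cite{CL21,CL26} use elimination by random pivots for girth and
roundtrip distances. The halving argument is the classical proof that a
tournament has a dominating set of logarithmic size~\cite{Erdos}. What we add,
and to our knowledge is new, is that this elimination alone approximates Source
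Radius within a factor of $2$.

\subsection{Fixed parameter subquadratic algorithms}

The first bound below is Theorem~1.8 of~\cite{AVW}. The second is its
improvement by Bringmann, Husfeldt and Magnusson~\cite{BHM}.

\begin{theorem}\label{thm:tw}
All eccentricities, and hence the radius and diameter, of a weighted directed
or undirected graph of treewidth $k$ can be computed exactly and
deterministically in $2^{O(k\log k)}n^{1+o(1)}$ time. The running time is also
$2^{O(k)}n^{1+\eps}$ for every fixed $\eps>0$.
\end{theorem}

\paragraph{Related work.}
The earlier proofs~\cite{AVW,BHM,Ducoffe} follow Cabello and Knauer~\cite{CK}.
They recurse on a skew separator. For each separator node they map one side of
the graph to points in high dimension, build a range searching structure, and
query it with a box for each node on the other side. The structure is a black
box in~\cite{AVW}, and \cite{BHM} analyzes its construction and its queries anew.

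We keep their idea of recursing on separators with shortcut edges. The
geometric part is replaced by one short recursion, proved from scratch in
Lemma~\ref{lem:split}. Its sorting key is Fredman's trick~\cite{Fredman}. Its
median split descends from Bentley's multidimensional
divide-and-conquer~\cite{Bentley}, which Chan~\cite{Chan} applied to min-plus
products, and the binomial count goes back to Monier~\cite{Monier}. The
difference is that a dominance search tests one fixed separator node and
abandons the pairs for which it loses. We continue with the winner in both
cases, so one recursion handles the whole separator, with no data structure and
with ties broken arbitrarily. We also measure subproblems by their number of
bags, which removes the skew separator lemma and the recurrence that comes
with it.

\subsection{Extensions}

Appendix~\ref{app:more} recovers two refinements of Theorem~\ref{thm:tw}. One is
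the extension to max-, min- and roundtrip distances~\cite{AVW,Ducoffe}. The other
is the explicit bound $O(k^2n\log^{k-1}n)$ of~\cite[Theorem~3.1]{AVW}, for a given
tree decomposition of width $k\ge3$.

\section{A Near-Linear Approximation Algorithm}
\label{sec:approx}

Let $c$ be a center. In an undirected graph every node $v$ has eccentricity at
most $2R$, because $d(v,c)=d(c,v)$. This argument needs only the inequality
$d(v,c)\le d(c,v)$, and in a directed graph every pair of nodes satisfies such
an inequality in one of its two orders. So a random node can stand in for half
of the possible centers, on average.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
We run Algorithm~\ref{alg:radius}.

\begin{algorithm}[ht]
\caption{\textsc{Center}$(G)$}\label{alg:radius}
$C\gets V$\;
\While{$C\neq\emptyset$}{
  Pick $v\in C$ uniformly at random, and compute all distances from and to $v$ in $G$\;
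  $C\gets\{u\in C: d(u,v)<d(v,u)\}$\;
}
\Return the picked node of smallest eccentricity\;
\end{algorithm}

Each round removes $v$ itself, so every node is eventually removed. In the
round that removes the center $c$ we have $d(v,c)\le d(c,v)\le R$, and therefore
$\ecc(v)\le d(v,c)+\ecc(c)\le2R$.

For the running time, note that at most $\binom{|C|}{2}$ ordered pairs
$(u,v)\in C\times C$ satisfy $d(u,v)<d(v,u)$. Averaging over $v$, a round leaves
at most $|C|/2$ nodes in expectation. Thus $C$ is nonempty after $t$ rounds with
probability at most $n/2^t$, and there are $O(\log n)$ rounds in expectation and
with high probability. A round costs two breadth-first searches, or two runs of
Dijkstra's algorithm.
\end{proof}

The proof allows infinite distances. For a worst-case time bound, as
in~\cite{AVW}, stop after $\lceil(\gamma+1)\log_2n\rceil$ rounds. The error
probability is then at most $n^{-\gamma}$.

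\section{A Fixed Parameter Subquadratic Algorithm}
\label{sec:tw}

Suppose that every path from a set $A$ to a set $B$ meets a small set $P$ of
\emph{portals}. Write $a_i=d(a,i)$ and $b_i=d(i,b)$ for $i\in P$, so that
$d(a,b)=\min_{i\in P}(a_i+b_i)$. If one portal $i$ were best for all pairs, the
largest distance from $a$ into $B$ would just be $a_i+\max_b b_i$. The next
lemma reduces to this case.

\begin{lemma}\label{lem:split}
Let $A$ and $B$ be lists of real vectors indexed by a set $P$ of size $p\ge1$,
and let $N=|A|+|B|\le2^h$. In $O\big(N\binom{h+p-1}{p-1}\big)$ time we can write
down a partition of $A\times B$ into blocks $A'\times B'$, each given by the
lists $A',B'$ and an index $i\in P$ that minimizes $a_i+b_i$ for all
$(a,b)\in A'\times B'$.
\end{lemma}

\begin{proof}
We run Algorithm~\ref{alg:split}.

\begin{algorithm}[ht]
\caption{\textsc{Split}$(A,B,P)$}\label{alg:split}
\lIf{$A$ or $B$ is empty}{\Return}
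\lIf{$P=\{i\}$}{output $(A,B,i)$ and \Return}
Take distinct $i,j\in P$. Let $\key(a)=a_i-a_j$ for $a\in A$ and $\key(b)=b_j-b_i$ for $b\in B$\;
Divide the vectors by key into a lower half $A^-\cup B^-$ and an upper half $A^+\cup B^+$,
whose sizes differ by at most one, breaking ties arbitrarily\;
\textsc{Split}$(A^-,B^-,P)$; \ \textsc{Split}$(A^+,B^+,P)$\;
\textsc{Split}$(A^-,B^+,P\setminus\{j\})$; \ \textsc{Split}$(A^+,B^-,P\setminus\{i\})$\;
\end{algorithm}

The four subcalls partition $A\times B$. The difference
\[
(a_i+b_i)-(a_j+b_j)=\key(a)-\key(b)
\]
is at most $0$ on $A^-\times B^+$ and at least $0$ on $A^+\times B^-$. So dropping
$j$ in the first case, or $i$ in the second, changes no minimum. Correctness
follows by induction.

Apart from its subcalls, a call takes time linear in its number of vectors: we
pass vectors by pointer, keep $P$ on a stack, and use linear-time
selection~\cite{BFPRT}. It remains to bound $F(h,p)$, the largest number of
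calls in which a single vector can take part. Clearly $F(0,p)=F(h,1)=1$. A
vector enters exactly two of the four subcalls, one with at most $2^{h-1}$
vectors and one with $p-1$ indices. Hence
\[
F(h,p)\le1+F(h-1,p)+F(h,p-1),
\]
and Pascal's rule gives $F(h,p)+1\le2\binom{h+p-1}{p-1}$.
\end{proof}

A \emph{tree decomposition} of width $w$ is a tree of \emph{bags}, each a set of
at most $w+1$ nodes, such that the ends of every edge share a bag and the bags
containing any node form a nonempty subtree. Like the earlier proofs, we start
from the theorem of Bodlaender et al.~\cite{BDDFLP} that, in a graph of
treewidth $k$, a decomposition of width $w\le5k+4$ can be found in $2^{O(k)}n$
time. Merging every bag that is contained in a neighbor into that neighbor
leaves at most $n$ bags, all nonempty. Replacing each bag of degree $\Delta>3$
by a path of $\Delta$ copies then gives $O(n)$ bags and maximum degree $3$.

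\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We may assume that all distances are finite. Otherwise add each missing reverse
edge, with a weight $W$ larger than twice the total weight, and read any answer
of at least $W$ as $\infty$.

We keep a value $e(u)$ for each node, initially $0$. The following recursion
takes a graph $H$, whose distances agree with those of $G$, and a tree
decomposition $T$ of $H$ with $t$ bags. For each node $u$ of $H$, it raises
$e(u)$ to $\max_{v\in V(H)}d(u,v)$ if that is larger. We call it with $H=G$.

If $t=1$, use Floyd--Warshall. Otherwise cut the edge of $T$ between a centroid
and its largest branch. That branch has between $\lceil(t-1)/3\rceil$ and $t/2$
bags, so both subtrees have at most $3t/4$ bags. Let $A$ and $B$ be the unions of
the bags in the two subtrees, and let $P=A\cap B$. By the definition of a tree
decomposition, $P$ lies in both bags of the cut edge, and every path between $A$
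and $B$ meets $P$.
\begin{enumerate}
\item Run Dijkstra's algorithm in $H$ from and to each portal in $P$.
\item Apply Lemma~\ref{lem:split} with $a_i=d(a,i)$ and $b_i=d(i,b)$, where a
portal contributes a vector to each list. For each block $(A',B',i)$, compute
$\mu=\max_{b\in B'}b_i$ and set $e(a)\gets\max\{e(a),a_i+\mu\}$ for all $a\in A'$.
Repeat with $A$ and $B$ exchanged.
\item For all distinct $i,j\in P$, put in an edge $(i,j)$ of weight $d(i,j)$,
replacing any existing one. Recurse on $H[A]$ and $H[B]$ with their subtrees.
\end{enumerate}
The subtrees are decompositions of these two graphs, since each has a bag
containing $P$. Distances are preserved, since a path that leaves $A$ (or $B$)
and returns does so through portals, and a new edge replaces the excursion.
Step~2 accounts for the pairs in $A\times B$ and $B\times A$, and Step~3 for
those in $A\times A$ and $B\times B$. This proves correctness.

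Let $h=\lceil\log_22n\rceil$ and $\beta=\binom{h+w}{w}>h$. The graph $H$ has
$O(wt)$ nodes and $O(w^2t)$ edges, so the work outside the recursive calls is
$O(w^3t\log n+wt\beta)=O(w^3t\beta)$. There are $O(\log n)$ levels of recursion,
and the subtrees on each level are disjoint. The total is therefore
$O(w^3\beta n\log n)$. Finally, for every $\delta>0$,
\begin{equation}\label{eq:beta}
\beta\le(h+1)^w\le w^{2w}(h+1)^{\sqrt h}
\qquad\text{and}\qquad
\beta\le\delta^{-w}(1+\delta)^{h+w}.
\end{equation}
The first estimate follows by separating the cases $w^2>h$ and $w^2\le h$, and
gives $2^{O(k\log k)}n^{1+o(1)}$. The second is the binomial theorem, and with
$1+\delta=2^{\eps/2}$ it gives $2^{O(k)}n^{1+\eps}$.
\end{proof}

\section{Conditional lower bounds}
\label{sec:lb}

Up to small changes, the Radius constructions below are from~\cite{AVW}. The
Diameter construction is that of Roditty and Vassilevska Williams~\cite{RV},
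whose small treewidth was observed in~\cite{AVW}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take an instance $A,B,U$ and delete the elements that lie in no set of $A$. We
may assume that every $b\in B$ is still nonempty, as otherwise the answer is
immediate. Each graph below starts from the nodes $A\cup U\cup B$, with an edge
$(a,u)$ when $u\in a$ and an edge $(u,b)$ when $u\in b$. Each ends up with
$\Theta(n|U|)=O(n\log n)$ nodes and edges.

\paragraph{Source Radius.}
Fix an integer $t\ge1$ with $(2-\delta)(t+2)<2t+2$. Add a node $x$ with edges to
$n|U|$ new sinks. For each $a\in A$, add the edge $(a,x)$ and a new path of length
$t$ from $x$ to $a$. For each $b\in B$, add a new path of length $t$ from $b$ to a
new node $b'$.

If $a$ meets every $b$, then $\ecc(a)\le t+2$: it reaches $B$ and the paths out of
$B$ directly through $U$, and everything else through $x$. Suppose instead that
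every $a$ misses some $b$. A node of finite eccentricity must reach $x$, so it
lies on the added path from $x$ to some $a$. If $b$ is disjoint from this $a$,
then every path from that node to $b'$ visits $x$, and $d(x,b')\ge2t+2$. So the
radius is at least $2t+2$, and a $(2-\delta)$-approximation separates the two
cases.

\paragraph{Undirected Radius.}
Ignore directions. Add a node $x$ adjacent to $A\cup U$, a node $y$ adjacent to
$A$, and $n|U|$ leaves adjacent to $y$. Every node outside $A$ is at distance at
least $3$ from the leaves or from $B$. A node $a\in A$ has eccentricity $2$ if it
meets every $b$, and $3$ otherwise.

\paragraph{Undirected Diameter.}
Ignore directions. Add a node $x$ adjacent to $A\cup U$, a node $y$ adjacent to
$B\cup U\cup\{x\}$, and $n|U|$ nodes adjacent to both $x$ and $y$. All distances
are at most $2$, except that $d(a,b)=3$ when $a\in A$ and $b\in B$ are disjoint.

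In both undirected graphs, deleting $U\cup\{x,y\}$ leaves no edges. The treewidth
is thus $k\le|U|+2=O(\log n)$, and the assumed algorithm solves HS or OV in
$n^{2-\eps+o(1)}$ time.
\end{proof}

\appendix

\section{Further Algorithms for Small Treewidth}
\label{app:more}

\subsection*{Other directed distances}

The max-, min- and roundtrip distances between $u$ and $v$ are the maximum,
minimum and sum of $d(u,v)$ and $d(v,u)$. All three were treated in~\cite{AVW},
and Ducoffe~\cite{Ducoffe} made the roundtrip bound single exponential in $k$.

\begin{theorem}
Theorem~\ref{thm:tw} also holds for max-, min- and roundtrip eccentricities.
\end{theorem}

\begin{proof}
For max-distance, run the algorithm on $G$ and on its reverse, and take the
larger answer at each node. For the other two distances only Step~2 changes.
For min-distance, give each portal $i$ a second index $i'$, with
$a_{i'}=d(i,a)$ and $b_{i'}=d(b,i)$. For roundtrip distance, apply
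Lemma~\ref{lem:split} once more inside each block $(A',B',i)$, with
\[
a_j=d(a,i)+d(j,a),\qquad b_j=d(i,b)+d(b,j)\qquad(j\in P).
\]
On that block $\min_j(a_j+b_j)=d(a,b)+d(b,a)$, so we update $e$ from the
resulting blocks as before. These changes replace $\beta$ by
$\binom{h+2w+1}{2w+1}$ and by $\beta^2$, respectively, and~\eqref{eq:beta} gives
the same two bounds.
\end{proof}

\subsection*{The exact power of the logarithm}

For a decomposition of fixed width $k$, Section~\ref{sec:tw} gives
$O(n\log^{k+1}n)$ time. Two adjustments save one logarithm each. As
in~\cite{CK}, we take $k\ge3$. For fixed treewidth, an optimal decomposition can
be found in linear time~\cite{Bod}.

\begin{theorem}
Given a tree decomposition of width $k\ge3$ with $O(n)$ bags, all eccentricities
can be computed in $O(k^2n\log^{k-1}n)$ time.
\end{theorem}

\begin{proof}
First we ensure $|P|\le k$, by a grouping idea from~\cite{CK}. Merge nested
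adjacent bags as before. Now every neighbor of a bag $X$ misses some $x\in X$,
and we group the neighbors by a choice of such an $x$. For each group, attach to
$X$ a path of copies of $X\setminus\{x\}$, one per member, and reconnect each
member to its copy. Doing this at every original bag gives a decomposition with
$O(n)$ bags and maximum degree at most $k+1$, in which adjacent bags share at
most $k$ nodes. The centroid cut leaves at least $t/(k+2)$ bags on each side, so
there are $O(k\log n)$ levels.

Second, we stop \textsc{Split} as soon as $P=\{i,j\}$. If the vectors are sorted
by key, then for each $a$ the index $i$ is best for all later $b$, and $j$ is
best for all earlier $b$. Suffix maxima of $b_i$ and prefix maxima of $b_j$ thus
update every $e(a)$ in linear time. To have this order available, reserve one
portal $j_0$ that is never compared while three or more remain. Sort once for
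each pair $\{i,j_0\}$, and pass these at most $k$ sorted lists to the subcalls by
filtering. A call now costs $O(k)$ per vector, and each vector is in $O(\beta')$
calls, where $\beta'=\binom{h+k-2}{k-2}>h$.

A subproblem with $t$ bags costs $O(k^3t\beta')$, including sorting and
Dijkstra's algorithm, so the total is $O(k^4\beta'n\log n)$. Let $L=\log_2n$,
which we may assume is at least $4$. In the product
$\beta'=\prod_{s=1}^{k-2}(1+h/s)$ we have $h\le L+2$, so every factor is at most
$2L$ and every factor with $s\ge6$ is at most $L/2$. Hence
$k^2\beta'=O(k^2(L/2)^{k-2})=O(L^{k-2})$, which gives the stated bound.
\end{proof}

\end{document}
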